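# Brodie–Strassler duality and elliptic hypergeometric integrals of type $C_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic hypergeometric integrals of type $C_n$ with two tensor factors. They are the superconformal indices of symplectic gauge theories with a superpotential of type $D_{k+2}$. For every odd $k$ and in all ranks, we prove the two transformation formulas that Spiridonov and Vartanov conjectured from Brodie–Strassler duality. In particular, we obtain two infinite families of elliptic beta integrals. The proof combines a wall-crossing formula for the contour with an interpolation formula for the dual integral.

## 1 Introduction

### 1.1 Integrals with two tensors

Elliptic hypergeometric integrals were introduced by Spiridonov [S] and identified with superconformal indices by Dolan and Osborn [DO]. For $0<|p|,|q|<1$, they are built from $(u;p)=\prod_{i\ge0}(1-up^i)$ and
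$$\theta(u;p)=(u;p)(p/u;p),\qquad \Gamma(u;p,q)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-up^iq^j}.$$
We write $\theta(u)=\theta(u;p)$ and $\Gamma(u)=\Gamma(u;p,q)$. Signs $\pm$ in their arguments mean the product over all choices. We have
$$\Gamma(qu)=\theta(u)\Gamma(u),\quad \Gamma(u)\Gamma(pq/u)=1,\quad \theta(pu)=\theta(1/u)=-u^{-1}\theta(u).\tag{1.1}$$

Fix an odd integer $k\ge1$ and a sign $\eta=\pm1$. Choose $s$ with $s^{2k+2}=pq$, and set
$$x=s^2,\qquad y=s^k,\qquad \omega=pq=xy^2,\qquad \sigma=x/y.\tag{1.2}$$
For a list $A=(a_r)$ with $|a_r|<1$, set
$$\begin{aligned}I_n(A)={}&\frac{\big((p;p)(q;q)\Gamma(x)\Gamma(y)\big)^n}{2^n\,n!}\int_{\mathbb T^n}\prod_{i<j}\frac{\Gamma(xz_i^\pm z_j^\pm)\Gamma(yz_i^\pm z_j^\pm)}{\Gamma(z_i^\pm z_j^\pm)}\\&\cdot\prod_{i=1}^n\frac{\Gamma(yz_i^{\pm2})^{(1+\eta)/2}\prod_r\Gamma(a_rz_i^\pm)}{\Gamma(z_i^{\pm2})}\,\frac{dz_i}{2\pi\sqrt{-1}\,z_i},\end{aligned}$$
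where $\mathbb T$ is the unit circle. This extends meromorphically to all $a_r\in\mathbb C^*$ (Lemma 2.1). We put $I_0=1$, and $I_n=0$ for $n<0$.

We also need the sets
$$P=\{x^j\mid 0\le j<2k\}\cup\{yx^j\mid 0\le j<k\},\qquad P_+=\{yx^j\mid 0\le j<k,\ (-1)^j=\eta\},$$
the dual list $A^\vee=(\sigma/a_r)$, and the product
$$M(A)=\prod_{\nu\in P}\prod_{r<t}\Gamma(\nu a_ra_t)\prod_{\nu\in P_+}\prod_r\Gamma(\nu a_r^2).$$

**Theorem 1.1.** *Let $n\ge0$, $F\ge2$ and $m=3kF-4k+2\eta-n$. On the torus*
$$\mathbb B_{n,F}=\{A\in(\mathbb C^*)^{2F}\mid x^{n+2k-\eta}a_1\cdots a_{2F}=(pq)^F\}$$
*we have the identity of meromorphic functions*
$$I_n(A)=M(A)\,I_m(A^\vee).\tag{1.3}$$

**Corollary 1.2.** *On $\mathbb B_{n,F}$, we have $I_n=M$ if $n=3kF-4k+2\eta$, and $I_n=0$ if $n$ is larger.*

### 1.2 Brodie–Strassler duality

The integral $I_n$ is the index of the $Sp(2n)$ gauge theory with $2F$ fundamentals, two tensors $X,Y$, and superpotential $\operatorname{Tr}X^{k+1}+\operatorname{Tr}XY^2$. The tensor $X$ is antisymmetric. The tensor $Y$ is antisymmetric for $\eta=-1$ and symmetric for $\eta=1$. Extending the work of Brodie [B] on unitary groups, Brodie and Strassler [BS] proposed a dual theory with gauge group $Sp(2m)$.

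Spiridonov and Vartanov conjectured the two resulting identities in [SV, §10.3, §10.4], and Theorem 1.1 proves both. The antisymmetric tensors in [BS] are traceless. Keeping the traces, as we do, multiplies both indices by the same factor.

The analogue of (1.3) without tensors is a theorem of Rains [R1]. For one antisymmetric tensor and a superpotential of type $A_k$, Benvenuti, Comi, Pasquetti and Sacchi [BCPS] derived the duality by deconfinement in a range of ranks. Amariti and Mascherpa [AM] recently reduced four more identities of type $A_k$ to that one. When $k=1$, the tensor $X$ drops out of (1.3). For $k\ge3$ we know of no earlier proof. In that case $|\sigma|>1$, so the two sides are never both given by integrals over the torus. We do not treat the orthogonal and unitary models of [BS].

### 1.3 Wall-crossing and interpolation

Write $\check I_n(A)$ for the right hand side of (1.3). We compare $I_n$ and $\check I_n$ by two formulas.

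The first (Theorem 3.1) computes residues of $I_n$ by following the poles that cross the contour. This kind of residue calculus goes back to van Diejen and Spiridonov [vDS]. In physics it describes Higgsing [GRR].

The second (Theorem 4.1) is a linear relation among $n+2$ shifts of the parameters. For $I_n$ it is Lagrange interpolation of theta functions, as in [R2]. We prove it for $\check I_n$ using a sum of $(k+1)^2$ terms whose poles cancel under the integral. This sum is modelled on Nekrasov's $qq$-characters [N]; see [IN] for related difference equations.

By induction on $n$, the two formulas show that the difference of the two sides restricts to a holomorphic theta function of negative degree on the hypersurface $a_1a_2=q$. It therefore vanishes there. Every list can be moved onto such a hypersurface by adding two parameters that cancel.

Section 2 constructs the continuation and a normalization of $I_n$. Sections 3 and 4 prove the two formulas, and Section 5 proves Theorem 1.1.

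## 2 Normalized integrals

### 2.1 Setting

A *character* is an integer combination $Y=\sum n_uu$ of monomials. We identify a list or a set with the sum of its elements, and put $\bar Y=\sum n_uu^{-1}$ and $\psi Y=\sum n_uu^2$. Set
$$E[Y]=\prod_u\prod_{i,j\ge0}(1-up^iq^j)^{-n_u},$$
omitting the factors that vanish identically on the locus under consideration. Then $E[Y+Y']=E[Y]E[Y']$. The word *generic* means outside a countable union of hypersurfaces.

For the moment, let $x,y,\omega,p,q$ be independent parameters in the punctured unit disc, and let $\mathsf M$ be the monoid they generate. Set
$$C=1-x-y+xy+y^2-\omega,\qquad L=-(1+x-y^2-\omega)+\eta(y-xy),$$
$$\mathcal F(V,B)=BV-\tfrac12CV^2+\tfrac12L\,\psi V.$$
We have
$$\mathcal F(U+V,B)=\mathcal F(U,B)+\mathcal F(V,B-CU).\tag{2.1}$$
For $V=\sum_{i=1}^n(z_i+z_i^{-1})$ and $B=\sum b_r-\sum b'_r$, set
$$Z^{\mathbb T}_n(B)=\frac1{2^n\,n!}\int_{\mathbb T^n}E[\mathcal F(V,B)]\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.$$

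**Lemma 2.1** (cf. [R1]). *The function $Z_n^{\mathbb T}$ on the domain $|b_r|<1$ extends to a meromorphic function $Z_n$ of $b_r,b'_r\in\mathbb C^*$ and $x,y,\omega,p,q$. Its poles lie on the hypersurfaces $b_rb_t\nu=1$ with $r\le t$ and $\nu\in\mathsf M$.*

*Proof.* We integrate one variable at a time. We claim that at each stage the poles lie on hypersurfaces $uu'\nu=1$ with $\nu\in\mathsf M$. Here $u,u'$ are among the $b_r$ and the remaining $z_i^{\pm1}$, and $\nu\ne1$ if neither is a $b_r$. This holds for the integrand.

For the next variable $z$, call the poles $z=u\nu$ and $z^2=\nu$ inner, and their inverses outer. Locally in the other variables, the continuation is an integral over a fixed circle, corrected by residues at the finitely many poles on the wrong side. It is meromorphic, and it is holomorphic wherever a contour separates the two kinds of poles. An inner pole meets an outer pole only on a hypersurface of the stated form. ∎

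Under (1.2) we have $I_n(A)=Z_n(A-\omega\bar A)$. Both sides of (1.3) are thus meromorphic in $s,q,A$. Unless stated otherwise, we assume from now on that (1.2) holds, that $s,p,q$ are positive, and that $p,q$ are multiplicatively independent. It is enough to prove Theorem 1.1 in this case.

### 2.2 Normalization

The involution $\nu\mapsto\nu^*=x^{2k-1}/\nu$ preserves $P$ and $P_+$. Since $y^2=x^k$ and $k$ is odd, we have
$$C=(1-x)(1-y+y^2),\qquad CP=1-y^6,\qquad (2P_+-P)\,\psi C=(1+y^6)L.$$
Set
$$\Phi(B)=\frac{P\,B^2}{2(1-y^6)}+\frac{(2P_+-P)\,\psi B}{2(1+y^6)},$$
expanded in powers of $y^6$. Its coefficients are bounded integers, and
$$\Phi(B)-\Phi(B-CU)=\mathcal F(U,B).\tag{2.2}$$
We define
$$I_\infty(A)=E[\Phi(A-\omega\bar A)],\qquad J_n(A)=I_n(A)/I_\infty(A).$$
This normalization follows the large rank computations of [DO]. All of $I_n,I_\infty,J_n$ depend only on $A-\omega\bar A$. So a *cancelling pair* $(b,\omega/b)$ can be removed from their arguments.

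**Lemma 2.2.** *We have $I_\infty(A)=M(A)I_\infty(A^\vee)$. Hence $\check I_n(A)=I_\infty(A)J_m(A^\vee)$.*

*Proof.* The two characters are $B=A-\omega\bar A$ and $B^\vee=\sigma\bar A-y^3A$. Since $\omega=\sigma y^3$,
$$B^2-(B^\vee)^2=(1-y^6)(A^2-\sigma^2\bar A^2),\qquad \psi B-\psi B^\vee=(1+y^6)(\psi A-\sigma^2\psi\bar A).$$
Also $\omega\bar P=\sigma^2P$ and $\omega\bar P_+=\sigma^2P_+$. Hence $\Phi(B)-\Phi(B^\vee)=Y-\omega\bar Y$ with $Y=\frac12P(A^2-\psi A)+P_+\psi A$. Finally, $E[Y-\omega\bar Y]=M(A)$. ∎

## 3 Wall-crossing formula

### 3.1 Residues

We call a list *admissible* if none of the numbers $a_ra_t$, $\omega a_r/a_t$, $\omega^2/(a_ra_t)$ lies in $\mathsf M^{-1}$, with one exception. For $r\ne t$ we allow
$$a_ra_t\mu=1,\qquad \mu\in\{1,x,\dots,x^{k-1},yx^{k-1}\}.$$
Products $a_ra_t$ between $\omega^2$ and $1$, and ratios $a_r/a_t$ between $\omega$ and $\omega^{-1}$, never obstruct admissibility.

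**Theorem 3.1.** *The function $J_n$ is holomorphic at every admissible list. The following hold whenever the lists on both sides are admissible.*

*(a) If $abx^{l-1}=1$ with $1\le l\le k$, then $J_n(a,b,A)=J_{n-l}(ax^l,bx^l,ay,by,A)$.*

*(b) If $abyx^{k-1}=1$, then $J_n(a,b,A)=J_{n-2k}(ax^k,bx^k,A)$.*

*Proof.* Write the condition as $ab\mu=1$, and let $B=A'-\omega\bar{A'}$ for $A'=(a,b,A)$. A *diagram* is a set
$$S'=\{x^i\mid 0\le i<i_0\}\cup\{yx^i\mid 0\le i<i_1\},\qquad i_1\le i_0.$$
Put $U_{S'}=aS'+\overline{aS'}$. Let $S$ be the diagram with $(i_0,i_1)=(l,0)$ in (a) and $(k,k)$ in (b). Then $S=\mu\bar S$, so $U_S=(a+b)S$ when $ab\mu=1$.

*Step 1: independent parameters.* Take $x,y,\omega,p,q$ positive and generic, with $\omega,p,q$ very small. Assume $y<x^l$ in (a) and $x<y$ in (b). Then $S$ is the only diagram that contains $\mu$ and has no smaller element. For any diagram,
$$1-CS'=x^{i_0}+yx^{i_1}-yx^{i_0}+y^2(1-x^{i_1}-S')+\omega S'.\tag{3.1}$$
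Apart from $\omega S'$, the monomials with positive coefficient are exactly those that can be added to $S'$ to give a diagram. Their coefficients are $1$.

Keep $b$ and $A$ generic in the unit disc. Move $a$ outwards along a generic ray until $|a|$ is slightly larger than $1/\mu$. Away from the walls $|a\nu|=1$, we claim that
$$Z_n(B)=\sum_{S'}E[\mathcal F(U_{S'},B)]\,Z^{\mathbb T}_{n-|S'|}(B-CU_{S'}).\tag{3.2}$$
The sum is over diagrams with at most $n$ elements, all satisfying $|a\nu|>1$.

This is clear for $|a|<1$. In the term $S'$, the poles coming from $\overline{aS'}$ stay on their side of the circle. By (3.1), the only poles that cross at the wall $|a\nu|=1$ are simple poles $z_i^{\pm1}=a\nu$, and they occur when $\nu$ can be added to $S'$. Their $2(n-|S'|)$ residues are equal, and by (2.1) they give the term $S'\cup\{\nu\}$. The new integrand has no pole near the circle, so there are no multiple residues. Each diagram arises once, with its elements added in decreasing order. This proves (3.2).

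The torus integrals in (3.2) are holomorphic for $0<|b|<1$. A prefactor has a pole at $ab\mu=1$ only if $\mu\in S'$, that is, $S'=S$. Therefore
$$\lim_{ab\mu\to1}(1-ab\mu)Z_n(B)=E[\mathcal F(U_S,B)]\,Z_{n-|S|}(B-CU_S),\tag{3.3}$$
where the right hand side is zero if $n<|S|$. This continues along the whole hypersurface $ab\mu=1$.

*Step 2: specialization.* Now impose (1.2), keeping $a$ and $A$ generic. Each element of $S$ is an even power of $s$ with exponent less than $2k$, or an odd power with exponent less than $3k$. So it has only one expression as a monomial in $x,y,\omega,p,q$. By Lemma 2.1, no other polar hypersurface of $Z_n$ passes through our point.

The part of $\mathcal F(U_S,B)$ independent of $a$ and $A$ is $2\bar S-CS\bar S-2\omega S$. The same uniqueness shows that no further factor of $E[\mathcal F(U_S,B)]$ vanishes. Finally, each monomial $\nu$ with positive coefficient in (3.1) for $S'=S$ satisfies $\nu^2<\mu$. So the last factor of (3.3) is regular by Lemma 2.1. Hence (3.3) holds under (1.2).

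*Step 3: normalization.* Since $\mu$ has coefficient $1$ in $P/(1-y^6)$, the function $I_\infty(a,b,A)$ has exactly one singular factor, $(1-ab\mu)^{-1}$. By (2.2), it satisfies (3.3) with $E[\Phi(B-CU_S)]$ as the last factor.

In case (a) we have
$$a(1-CS)-\omega/b=ax^l+ay-\omega/(bx^l)-\omega/(by).$$
In case (b) the left hand side equals $ax^k-\omega/(bx^k)$. The same holds with $a,b$ exchanged, so $B-CU_S$ is the character of the list in the statement.

Thus $J_n$ is regular at generic points of $ab\mu=1$, with the stated value. No polar hypersurface of $J_n$ then contains an admissible list, and the formulas extend by continuity. ∎

### 3.2 Three reductions

**Proposition 3.2.** *The following hold when the remaining parameters are generic. They also hold if $A$ has at least three entries and is generic with a prescribed product.*

*(a) If $ab=xy$, then $J_m((a,b,A)^\vee)=J_{m-2k}(a,b,A^\vee)$.*

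*(b) If $ab=xy$ and $c=ya$, then $J_m(a,b,\sigma/c,A^\vee)=J_{m-k}((a,A)^\vee)$.*

*(c) Put $W_z=(xz,\,y/z,\,x/z,\,yz)$. Then*
$$J_n(z,1/z,A)=J_{n-1}(W_z,A),\qquad J_m((z,1/z,A)^\vee)=J_{m-k+1}(W_z,A^\vee).$$

*Proof.* Products and ratios involving an entry of $A$ are generic, so only the others matter for admissibility.

(a) Apply Theorem 3.1(b) to $(\sigma/a,\sigma/b)$, using $\sigma x^k=xy$.

(b) The list $(a,xy/a,x^{1-k}/a)$ has non-generic products $xy,x^{1-k}$ and ratios $y^{\pm3}$. It is admissible because $\omega/y^3=s^{2-k}\notin\mathsf M^{-1}$. Theorem 3.1(a) with $l=k$ turns it into the admissible list $(ay^2,\,x/a,\,ay,\,xy/a,\,\sigma/a)$. The first four entries form two cancelling pairs.

(c) The non-generic products in $W_z$ are $x^2,xy,y^2$, and the ratios are $\sigma^{\pm1}$. Apply Theorem 3.1(a) with $l=1$, and with $l=k-1$, using $\sigma^2x^{k-2}=1$, $\sigma x^{k-1}=y$ and $\sigma y=x$. For $k=1$ the second formula only adds the cancelling pair $(xz,x/z)$. ∎

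**Corollary 3.3.** *Let $F\ge2$. Restrict $\check I_n(A,b,c)$ from $\mathbb B_{n,F+1}$ first to $a_1b=xy$ and then to $c=ya_1$. Both restrictions are defined, and the result is $\check I_n(A)$ on $\mathbb B_{n,F}$. The same holds for $I_n$.*

*Proof.* On the final locus, $(b,c)$ is a cancelling pair, and $I_n$ and $I_\infty$ are regular. For $\check I_n$, use Lemma 2.2 and Proposition 3.2(a), (b). ∎

## 4 Interpolation formula

### 4.1 Statement

Let $\Theta_n$ be the space of holomorphic functions on $\mathbb C^*$ with $g(p/a)=g(a)$ and $g(pa)=a^{-2n}g(a)$. It has dimension $n+1$. For a set $\mathcal R$ of $n+1$ indices, it has the Lagrange basis
$$\ell_r(a)=\prod_{r'\in\mathcal R\setminus\{r\}}\frac{\theta(aa_{r'}^\pm)}{\theta(a_ra_{r'}^\pm)},\qquad r\in\mathcal R.$$
Let $T_r$ multiply $a_r$ by $q$.

**Theorem 4.1.** *Let $n,m\ge0$ be as in Theorem 1.1, let $t\notin\mathcal R$, and let $T_tA\in\mathbb B_{n,F}$. Then both $D=I_n$ and $D=\check I_n$ satisfy*
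$$D(T_tA)=\sum_{r\in\mathcal R}\ell_r(a_t)\,D(T_rA).\tag{4.1}$$
*The same holds with $p$ and $q$ exchanged.*

For $I_n$ this holds under the integral sign, since $\prod_i\theta(az_i^\pm)\in\Theta_n$. For $\check I_n$ we construct $g\in\Theta_n$ with $g(a_r)=\check I_n(T_rA)$ for all $r$.

Let $A$ be generic, and put $b_r=\sigma/a_r$ and $e=\eta-2k=2|P_+|-|P|$. Our assumptions read
$$n+m=3kF+2e,\qquad \prod_r a_r=q^{-1}\omega^Fx^{e-n},\qquad\prod_r b_r=q\,\omega^Fx^{e-m}.\tag{4.2}$$
We use the variable $w=p^{1/2}/a$. In it, $\Theta_n$ is defined by $G(1/w)=G(w)$ and $G(pw)=(pw^2)^{-n}G(w)$.

### 4.2 A double sum of residues

Call $f$ *symmetric* if $f(1/u)=f(u)$. Put $\hat y=x^{(3-\eta)/2}y$ and
$$\Pi(u,v)=\prod_{c\in\{s,s^3,\dots,s^k\}}\theta(cu^\pm v^\pm),\qquad K(u,v)=\prod_{j=0}^k\theta(x^ju^\pm v^\pm).$$
For symmetric $f$, set
$$\Omega[f]=\frac{K(u_1,u_2)}{\Pi(u_1,u_2)\Pi(u_1,w)\Pi(u_2,w)}\prod_{i=1,2}\frac{f(u_i)\,\theta(u_i^2)}{\Gamma(\hat yu_i^{\pm2};p,x^2)}\,\frac{du_i}{u_i^2}.$$
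We regard this as a commutative product of one-forms. It is invariant under $u_1\leftrightarrow u_2$ and under inversion of any of $u_1,u_2,w$. For $0\le i,j\le k$, set
$$R_{ij}[f](w)=\operatorname*{Res}_{u_2=wx^i/y}\ \operatorname*{Res}_{u_1=u_2x^j/y}\Omega[f].$$

A *step* multiplies one coordinate $u$ of such a point by $x$ and fixes the other coordinate $u'$. It sends $(i,j)$ to $(i,j+1)$ or $(i+1,j-1)$. Every point is reached from $(0,0)$ by steps. By (1.1), a step multiplies $R_{ij}[f]$ by $\rho\cdot f(xu)/f(u)$, where
$$\rho=\frac{\theta(x^2u^2)\,\theta(\hat y/(x^2u^2))}{x\,\theta(u^2)\,\theta(\hat yu^2)}\cdot\frac{\theta(xuu'^\pm)\theta(xy^2uu'^\pm)\theta(uu'^\pm/y)\theta(uw^\pm/y)}{\theta(uu'^\pm)\theta(uu'^\pm/y^2)\theta(xyuu'^\pm)\theta(xyuw^\pm)}.\tag{4.3}$$
Finally, set
$$\gamma(w)=\prod_{\nu\in P_+}\theta(\omega\nu/w^2)\Big/\prod_{\nu\in P\setminus P_+}\theta(w^2/\nu).$$

**Lemma 4.2.** *Let $f$ be symmetric, and holomorphic and non-zero near every $u$ with $u^2\in s^{\mathbb Z}$. Let $w_0^2=s^l$, and let $\epsilon\in\{0,1\}$ be the parity of $l$. Then at $w_0$ the function $R_{00}[f]/\gamma$ has order exactly $\epsilon$, and $\sum_{i,j}R_{ij}[f]$ has order at least $\epsilon$.*

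*Proof.* On $u^2\in s^{\mathbb Z}$, the function $1/\Gamma(\hat yu^{\pm2};p,x^2)$ has no poles. Its zeros are simple and lie at
$$u^{\pm2}=yx^d,\qquad d\ge1,\quad(-1)^d=-\eta.\tag{4.4}$$
The point $(0,0)$ is $(u_1,u_2)=(w/y^2,w/y)$.

*The case $w_0^2=x^d$.* In $R_{00}$, the factors $\Pi(u_2,w)$ and $\Pi(u_1,u_2)$ give poles for $0\le d\le k$ and $k\le d\le2k$ respectively. The factors $\theta(u_i^2)$ give zeros at $d=k,2k$. So there is a simple pole exactly for $0\le d<2k$, as for $\gamma$.

For symmetric $h$, the form $h(u)\theta(u^2)\,du/(u^2\Pi(u,v))$ is invariant under $u\to1/u$. The sum of its residues at $u=vx^j/y$ is thus half the sum at all the points $v^{\pm1}x^j/y$. If $h$ is holomorphic there, this is locally an integral over a fixed contour. So it is holomorphic and symmetric in $v$. Apply this first in $u_1$ and then in $u_2$, noting that $\Pi(u_1,w)\ne0$ at the points involved. It follows that $\sum R_{ij}$ is regular.

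*The case $w_0^2=yx^d$.* In $R_{00}$, the quotient $K/\Pi(u_1,w)$ has order $1$ for $k\le d\le2k$ and order $0$ otherwise. Adding the zeros (4.4), we find that $R_{00}$ has order

- $2$ if $(-1)^d=\eta$ and $k<d\le2k$,
- $0$ if $(-1)^d=-\eta$ and $0\le d<k$,
- $1$ otherwise.

This is one more than the order of $\gamma$.

Now take any point $(i,j)$ at $w=w_0$. There $u_1u_2=x^c$ with $c\in\mathbb Z$. If $|c|\le k$, then $K$ vanishes. If $c>k$, then $u_1^2=yx^{c+j-k}$ and $u_2^2=yx^{c-j}$. These exponents are positive and of opposite parity, so one of them satisfies (4.4). The case $c<-k$ follows by inversion. Hence $R_{ij}(w_0)=0$ unless $\Pi(u_1,w_0)=0$.

The points with $\Pi(u_1,w_0)=0$ have $|c|\le k$. They are permuted by the involution $(u_1,u_2)\mapsto(1/u_2,1/u_1)$. Near one of them, use logarithmic local coordinates $\tau_1,\tau_2,\delta$ for $u_1,u_2,w$. Then
$$\Omega[f]=\frac{(\tau_1+\tau_2)\,\varphi(\tau_1,\tau_2,\delta)}{(\tau_1-\tau_2)(\tau_2-\delta)(\tau_1+\delta)}\,d\tau_1\,d\tau_2$$
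with $\varphi$ holomorphic. The residue of our point is $\varphi(\delta,\delta,\delta)$. By the invariance of $\Omega$, the residue of its image is
$$\operatorname*{Res}_{\tau_1=-\delta}\operatorname*{Res}_{\tau_2=\tau_1}\Omega[f]=-\varphi(-\delta,-\delta,\delta).$$
These terms cancel in pairs at $\delta=0$, and a fixed point of the involution contributes zero. ∎

### 4.3 The function $\chi$

For $z=(z_1,\dots,z_m)$ and generic $\xi$, define the symmetric functions
$$Q(u)=\prod_{i=1}^m\theta(p^{1/2}uz_i^\pm),\qquad\Psi(u)=\frac{Q(u)}{Q(u/y)Q(uy)},$$
$$f_0(u)=\theta(\xi u^\pm;x)^{-2}\prod_r\Gamma(p^{1/2}b_ru^\pm/y;p,x)^{-1}.$$
With $v=p^{1/2}u/y$, we have
$$\frac{f_0(xu)}{f_0(u)}=(xu^2)^2\prod_r\frac{\theta(b_r/(qv))}{\theta(b_rv)}.\tag{4.5}$$
Put $v_\nu=p^{1/2}w\nu/y^3$. Since $\theta(b_rv_\nu)=\theta(\nu^*aa_r)$, we have
$$h(w):=\gamma(w)\prod_r\prod_{\nu\in P}\theta(b_rv_\nu)=\prod_{\nu\in P}\frac{\prod_r\theta(\nu aa_r)}{\theta(\nu a^2)}\prod_{\nu\in P_+}\theta(\nu a^2)\theta(q\nu a^2).\tag{4.6}$$
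We define
$$\chi_{ij}=h(w)Q(w)\frac{R_{ij}[f_0\Psi]}{R_{00}[f_0]},\qquad\chi=\sum_{i,j=0}^k\chi_{ij}.$$
In particular, $\chi_{00}=h(w)/Q(w/y^3)$.

Let $S_{ij}=\{x^d\mid 0\le d<i+j\}\cup\{yx^d\mid 0\le d<i\}$. Following the steps from $(0,0)$ gives
$$\chi_{ij}=\gamma_{ij}(w)\,Q(w)\Psi(u_1)\Psi(u_2)\prod_r\Big(\prod_{\nu\in S_{ij}}\theta\big(b_r/(qv_\nu)\big)\prod_{\nu\in P\setminus S_{ij}}\theta(b_rv_\nu)\Big).\tag{4.7}$$
Here $\gamma_{ij}$ does not depend on $F$, $b$ or $z$. It is a constant times a power of $w$ times a quotient of products of functions $\theta(s^dw^2)$.

**Lemma 4.3.** *(a) We have $\chi_{ij}(pw)=(pw^2)^{-n}\chi_{ij}(w)$.*

*(b) We have $\chi_{k-i,k-j}(1/w)=\chi_{ij}(w)$.*

*(c) For generic $z$, the sum $\chi$ is regular wherever $w^2\in s^{\mathbb Z}p^{\mathbb Z}$. Thus all its poles come from the factors $Q$.*

*Proof.* (a) Under $a\to pa$, the factors $\theta(\nu aa_r)$ in $\chi_{00}$, the factors in $a^2$, and $1/Q(w/y^3)$ are multiplied by
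$$\Big(a^{2F}x^{(2k-1)F}\prod_r a_r\Big)^{-3k},\qquad q^{-3k}(x^{3k}a^4)^{-e},\qquad(y^3a)^{2m}$$
respectively. By (4.2) the product is $a^{-2n}$. This proves (a) for $\chi_{00}$.

Let $\varrho(u,u',w)=\rho\cdot(f_0\Psi)(xu)/(f_0\Psi)(u)$ be the factor acquired by $\chi_{ij}$ in a step. Consider the symmetric function
$$f_1(u)=u^{-m}\Psi(p^{1/2}u)\,\theta(\xi u^\pm;x)^{-F-2}\prod_r\Gamma(b_ru^\pm/y;p,x)^{-1}.$$
Multiply $u,u',w$ by $p^{1/2}$. Then $\rho$ is multiplied by $\hat y^2/(px^4)$. The other factor of $\varrho$ becomes $f_1(xu)/f_1(u)$ times $p^2x^m\omega^{-F}\prod b_r$. By (4.2) the two constants have product $1$, so
$$\varrho(p^{1/2}u,p^{1/2}u',p^{1/2}w)=\rho(u,u',w)\,f_1(xu)/f_1(u).\tag{4.8}$$
The invariance of $\Omega[f_0\Psi]$ and $\Omega[f_1]$ now gives
$$\varrho\big(1/(xu),1/u',1/w\big)=\varrho(u,u',w)^{-1}=\varrho\big(p/(xu),p/u',p/w\big).$$
So $\varrho$ is unchanged when all three variables are multiplied by $p$, and (a) follows.

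(b) We have $R_{k-i,k-j}(1/w)=R_{ij}(w)$. Hence the quotient of the two sides is $\lambda(w)=\phi(w)/\phi(1/w)$, where $\phi=R_{00}[f_0]/h$. Since $v_\nu(1/w)\,v_{\nu^*}(w)=1/q$, formula (4.7) also gives $\lambda=\gamma_{kk}(1/w)/\gamma(w)$.

By Lemma 4.2, $\lambda$ has no zero or pole with $w^2\in s^{\mathbb Z}$. The form of $\gamma_{ij}$ then shows that it has none at all. It is elliptic by (a), hence constant. Since $\phi$ is regular and non-zero at $w=1$, the constant is $1$.

(c) By (a), it is enough to treat $\chi(w)$ and $\chi(p^{1/2}w)$ at $w^2\in s^{\mathbb Z}$. By (4.8), they equal $\sum R_{ij}[f]/R_{00}[f]$ times $\chi_{00}(w)$ or $\chi_{00}(p^{1/2}w)$, with $f=f_0\Psi$ or $f=f_1$. Both multipliers have the same order as $\gamma$. Apply Lemma 4.2. ∎

### 4.4 Cancellation of residues

Let $\Delta(z)$ be the integrand of $I_m(A^\vee)$, including the constant in front. The poles of $\chi_{ij}$ in $z_1$ come from $Q(u/y)$ and $Q(uy)$ with $u=u_1,u_2$.

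The factor $Q(u/y)$ cancels against the numerator exactly when $u/y\in\{u',w\}$. This happens exactly when $u\to xu$ leaves the range $0\le i,j\le k$. The same holds for $Q(uy)$ and $u\to u/x$. So each pole of the form $z_1=\text{const}\cdot w$ occurs exactly once in the next lemma.

**Lemma 4.4.** *Let a step $u\to xu$ lead from $\chi_{ij}$ to $\chi_{i'j'}$, and put $v=p^{1/2}u/y$. For every $l\in\mathbb Z$, we have*
$$\operatorname*{Res}_{z_1=p^lv}\Delta\,\chi_{ij}\frac{dz_1}{z_1}+\operatorname*{Res}_{z_1=p^lqv}\Delta\,\chi_{i'j'}\frac{dz_1}{z_1}=0.$$

*Proof.* By Lemma 4.3(a), we may take $l=0$. Put $\bar u=1/(xu)$. Replacing $u$ by $\bar u$ replaces $v$ by $1/(qv)$. Set
$$H(u)=\frac{\theta(u^{-2})\big(\theta(y/u^2)\theta(xyu^2)\big)^{(1+\eta)/2}}{\theta(xu^2)\,\theta(y/u^2)}\cdot\frac{\theta(u'^\pm/u)\theta(y^2u'^\pm/u)}{\theta(yu'^\pm/u)\theta(yw^\pm/u)}\prod_r\theta(b_rv).$$
By (1.1), the product of (4.3) and (4.5) is $H(\bar u)/H(u)$. Hence, up to a common factor independent of $z$, the two terms are $X(u)$ and $X(\bar u)$, where $X(u)=H(u)Q(w)\Psi(u)\Psi(u')$.

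Let $Q',\Psi'$ denote $Q,\Psi$ in the variables $z'=(z_2,\dots,z_m)$, and set
$$N(v)=\frac{\big(\theta(yv^2)\theta(qyv^2)\big)^{(1+\eta)/2}}{\theta(v^2)\theta(qv^2)}\prod_r\theta(b_rv)\prod_{i>1}\frac{\theta(xvz_i^\pm)\theta(yvz_i^\pm)}{\theta(vz_i^\pm)}.$$
At $z_1=v$ we have $Q(c)=\theta(yc^\pm/u)Q'(c)$. Therefore
$$\operatorname*{Res}_{z_1=v}\Delta\,X(u)\frac{dz_1}{z_1}=\frac{\theta(y)}{(p;p)^2\theta(y^2)}\cdot\frac{\Delta(v,z')N(v)\,Q'(w)\Psi'(u')}{Q'(yu)\,Q'(xu/y)}.$$
By (1.1), $\Delta(v,z')N(v)$ is invariant under $v\to1/(qv)$. So the whole expression is invariant under $u\to\bar u$. Finally, the substitution $z_1\to1/z_1$ shows that the residue of $\Delta X(\bar u)\,dz_1/z_1$ at $qv$ is minus its residue at $1/(qv)$. ∎

### 4.5 Proof of Theorem 4.1

Relation (4.1) is an identity of meromorphic functions of $s,q,A$. So we may assume that $q$ is close to $1$, for given $s$. The version with $p,q$ exchanged then follows by symmetry.

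*Step 1: small parameters.* Assume $|b_r|<s$ for all $r$. Let $w$ range over a fixed large annulus, and consider
$$G^{\mathbb T}(w)=\int_{\mathbb T^m}\Delta\,\chi\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.$$
The poles of $\chi$ have the form $z_i^{\pm1}=p^{l+1/2}s^dw$, and $p=s^{2k+2}/q$. As $q$ is close to $1$, they meet the circle only when $w$ lies in a thin annulus around a circle $|w|\in s^{\mathbb Z}$. We call these annuli *walls*.

Fix a wall. Let $\zeta_1,\zeta_2,\dots$ be the distinct poles proportional to $w$ that lie near the unit circle. Their ratios are powers of $q$. Each $\chi_{ij}$ has at most one of them, because the four numbers $u_1y^{\pm1}/w$, $u_2y^{\pm1}/w$ are powers of $s$ with exponents distinct modulo $2k+2$. The continuation of $G^{\mathbb T}$ from the inner side of the wall is therefore
$$G^{\mathbb T}(w)+2m\sum_{|\zeta_\alpha|>1}\int_{\mathbb T^{m-1}}\operatorname*{Res}_{z_1=\zeta_\alpha}\Big(\Delta\,\chi\frac{dz_1}{z_1}\Big)\prod_{i>1}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.\tag{4.9}$$
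The residues have no pole in $z'$ near the torus, since $\Delta$ vanishes at $z_i=z_1^{\pm1}$. By Lemma 4.4, their sum over all $\alpha$ is zero. So the values of $G^{\mathbb T}$ between the walls belong to one function $G$.

We check that $G$ is holomorphic. By Lemma 4.3(c), a residue in (4.9) can be singular in $w$ only where $\zeta_\alpha\zeta_\beta=1$, and such a pole is simple. There $\zeta_\alpha^2\in q^{\mathbb Z}$, so the zero of $1/\Gamma(z_1^{\pm2})$ cancels it. Thus $G$ is holomorphic off the circles $|\zeta_\alpha|=1$.

At a point of such a circle with $\zeta_\alpha\ne\pm1$, the $\gamma_{ij}$ are regular and we can deform the contour. At the remaining points $G$ is meromorphic, by the expression through $I_m$ given in Step 2. When $\zeta_\alpha\to\pm1$ along the real axis, the double zeros of $\Delta$ at $z_i=\pm1$ keep $G^{\mathbb T}$ bounded. So $G$ has no pole there either.

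By Lemma 4.3(a), (b), $G$ extends to an element of $\Theta_n$. At $w_r=p^{1/2}/a_r$ we have $v_1=b_r/q$. By (4.7), only $\chi_{00}$ survives there, and its factor $1/Q$ changes $b_r$ into $b_r/q$. Hence, for $b$ in a non-empty open set,
$$G(w_r)=h(w_r)\,I_m((T_rA)^\vee).\tag{4.10}$$

*Step 2: general parameters.* We have
$$\theta(vz^\pm)=\Gamma(qvz^\pm)\Gamma(pqz^\pm/v),\qquad\theta(vz^\pm)^{-1}=\Gamma(vz^\pm)\Gamma(pz^\pm/v).$$
For $w$ between two walls, quasi-periodicity lets us write each factor $Q$ in this way with $p<|v|<1$. Each term of $G$ is then an explicit factor times $I_m$ with some additional parameters in the unit disc. By Lemma 2.1, this formula defines $G$ as a meromorphic function of $w$ and $b$, for every $F$.

Now add $j$ cancelling pairs $(\beta,\omega/\beta)$ to the list $b$. This preserves (4.2), with $F+j$ and $n+3kj$ in place of $F$ and $n$. For large $j$, the larger torus contains points with all $|b_r|$ close to $\omega^{1/2}<s$, so Step 1 applies to its function $G^+$. Interpolate at $n+3kj+1$ fixed generic values of $w$. This shows that $G^+$ lies in $\Theta_{n+3kj}$ and satisfies (4.10) also at our list, for generic $b$ and $\beta$.

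The pairs do not change $\Delta$. By (4.7), they multiply $h$ and every $\chi_{ij}$ by the same function
$$\pi(w)=\prod_\beta\prod_{\nu\in P}\theta(\beta v_\nu)\,\theta(\omega v_\nu/\beta).$$
It lies in $\Theta_{3kj}$ by Lemma 4.3(a), (b). Thus $G=G^+/\pi$. The zeros of $\pi$ move with the $\beta$'s, while $G$ does not depend on them. So $G$ is holomorphic, lies in $\Theta_n$, and satisfies (4.10).

By (4.6), $h(w_r)=M(T_rA)/M(A)$. Hence $g(a)=M(A)G(p^{1/2}/a)$ satisfies $g(a_r)=\check I_n(T_rA)$, and (4.1) follows. ∎

## 5 Transformation formula

Fix $n\ge0$. We say that $F$ is *large* if $2F\ge n+6$ and $m\ge0$. Let $D$ be a linear combination of $I_n$ and $\check I_n$ with coefficients independent of $A$ and $F$.

### 5.1 Poles and cancelling pairs

The poles of $D$ lie on hypersurfaces $a_ra_t=p^\alpha q^\beta$, where $\alpha,\beta\in\mathbb Q$ and $\alpha-\beta\in\mathbb Z$.

**Lemma 5.1.** *For large $F$, every pole of $D$ has $\alpha\le0$ and $\beta\le0$. There is no pole along $a_r=\pm1$.*

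*Proof.* For $I_n$ the first statement is Lemma 2.1. When $a_r\to\pm1$ radially from inside the disc, the double zeros at $z_i=\pm1$ keep the integrand bounded. This gives the second statement.

Suppose $\check I_n$ has a pole along $a_ra_t=\lambda=p^\alpha q^\beta$. Use (4.1) with $r,t\notin\mathcal R$. Its coefficients are regular along such hypersurfaces. So $\check I_n$ also has poles along $a_ra_t=\lambda q^{-j}$ for arbitrarily large $j$.

The poles of $I_m(A^\vee)$ have $a_ra_t\in\sigma^2\mathsf M$, so for large $j$ these must be poles of $M$. Hence $\alpha\le0$, and $\alpha<0$ if $r=t$. Exchanging $p$ and $q$ gives $\beta\le0$. ∎

**Lemma 5.2.** *For large $F$ and $A\in\mathbb B_{n,F}$, we have $D(A,b,\omega/b)=D(A)$.*

*Proof.* Apply (4.1) to the list $(A,b,p/b)$, with $\mathcal R$ among the indices of $A$. All terms are regular by Lemma 5.1. Since $\ell_r(b)=\ell_r(p/b)$, the function $b\mapsto D(A,b,\omega/b)$ is invariant under $b\to qb$. Likewise it is invariant under $b\to pb$, so it is constant. By Lemma 5.1, $D$ is regular at $b=xy/a_1$. Corollary 3.3 shows that its value there is $D(A)$. ∎

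### 5.2 Vanishing

**Proposition 5.3.** *Let $n\ge1$. Suppose that for all large $F$ the function $D$ has no pole along $a_1a_2=1$. Then $D=0$ for all $F\ge2$.*

*Proof.* Let $F$ be large, and put $d(w)=D(w,q/w,a_3,\dots,a_{2F})$ for generic $a_3,\dots,a_{2F}$. Apply (4.1) at $(w,1/w,a_3,\dots)$ for $t=1,2$, with $1,2\notin\mathcal R$. By assumption all terms are regular. Since $\ell_r(1/w)=w^{-2n}\ell_r(w)$, we get
$$d(qw)=w^{2n}d(w).\tag{5.1}$$

So the poles of $d$ form whole orbits $w_0q^{\mathbb Z}$. A pole requires one of $wa_r$, $qa_r/w$, $w^2$, $q^2/w^2$ to take a value allowed by Lemma 5.1. By genericity, a given orbit can involve only one of the expressions containing an $a_r$, or else only the last two. In the first case, one end of the orbit has no poles.

In the second case, write $w_0^2=p^\alpha q^\beta$. If $\alpha>0$, there is no pole at $w_0q^j$ for $j\ll0$. If $\alpha<0$, there is none for $j\gg0$. If $\alpha=0$, the orbit contains $\pm1$ or $\pm q^{1/2}$, and these are not poles. Hence $d$ is holomorphic on $\mathbb C^*$.

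By (5.1), the Laurent coefficients of $d$ satisfy $d_j=q^{-j}d_{j-2n}$. This contradicts convergence unless $d=0$. So $D$ vanishes on $a_1a_2=q$ for every large $F$. Since $D$ is symmetric, Lemmas 5.1 and 5.2 give
$$D(A)=D(A,\,q/a_1,\,pa_1)=0.$$
Corollary 3.3 extends this to all $F\ge2$. ∎

### 5.3 Proof of Theorem 1.1

Let $n=0$ and let $F$ be large. By (4.1), $\check I_0$ is invariant under $(a_r,a_t)\to(qa_r,a_t/q)$, and likewise with $p$. So it is a constant $\kappa$. By Corollary 3.3, the constant is the same for all $F\ge2$.

We prove $\check I_n=\kappa I_n$ by induction on $n$. The hypothesis for $(n-1,F+1)$ reads
$$J_{m+3k+1}(A^\vee)=\kappa J_{n-1}(A).$$
Restrict it to the admissible lists $A=(a,xy/a,a',xy/a',A')$ with generic $a,a'$. Applying Theorem 3.1(b) twice, as in Proposition 3.2(a), gives
$$J_{m-k+1}(a,xy/a,a',xy/a',A'^\vee)=\kappa J_{n-1}(a,xy/a,a',xy/a',A').$$
Both lists remain admissible at $a=xz$, $a'=x/z$. By Proposition 3.2(c), $J_m(A^\vee)-\kappa J_n(A)$ therefore vanishes on the hypersurface $a_1a_2=1$ of $\mathbb B_{n,F}$.

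The function $I_\infty$ has a simple pole there. By Lemma 2.2, $\check I_n-\kappa I_n$ has no pole there. Proposition 5.3 completes the induction.

It remains to show that $\kappa=1$. Take $F$ even with $n=kF/2-2k+\eta\ge0$. Let $A$ consist of $F$ pairs of complex conjugates of modulus $(xy)^{1/2}$, with generic arguments. Then $A\in\mathbb B_{n,F}$ and $m-2kF=n$. Apply Theorem 3.1(b) to each pair of $A^\vee$ in turn. All the lists that occur are admissible, so
$$\kappa J_n(A)=J_m(A^\vee)=J_n(A).$$
The integrand of $I_n(A)$ is non-negative and not identically zero. Hence $J_n(A)\ne0$ and $\kappa=1$. ∎

## References

[AM] A. Amariti and C. Mascherpa, *Tails from the loges and the mezzanine: 4d $A_k$ dualities from Higgsing and deconfinement*, arXiv:2612.50632.

[BCPS] S. Benvenuti, R. Comi, S. Pasquetti and M. Sacchi, *Deconfinements, Kutasov–Schwimmer dualities and $D_p[SU(N)]$ theories*, arXiv:2407.11134.

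[B] J. H. Brodie, *Duality in supersymmetric $SU(N_c)$ gauge theory with two adjoint chiral superfields*, Nucl. Phys. B 478 (1996).

[BS] J. H. Brodie and M. J. Strassler, *Patterns of duality in N=1 SUSY gauge theories*, arXiv:hep-th/9611197.

[vDS] J. F. van Diejen and V. P. Spiridonov, *An elliptic Macdonald–Morris conjecture and multiple modular hypergeometric sums*, Math. Res. Lett. 7 (2000).

[DO] F. A. Dolan and H. Osborn, *Applications of the superconformal index for protected operators and q-hypergeometric identities to N=1 dual theories*, arXiv:0801.4947.

[GRR] D. Gaiotto, L. Rastelli and S. S. Razamat, *Bootstrapping the superconformal index with surface defects*, arXiv:1207.3577.

[IN] M. Ito and M. Noumi, *Evaluation of the $BC_n$ elliptic Selberg integral via the fundamental invariants*, arXiv:1504.07317.

[N] N. Nekrasov, *BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and qq-characters*, arXiv:1512.05388.

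[R1] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010).

[R2] E. M. Rains, *Recurrences for elliptic hypergeometric integrals*, arXiv:math/0504285.

[S] V. P. Spiridonov, *On the elliptic beta function*, Russian Math. Surveys 56 (2001).

[SV] V. P. Spiridonov and G. S. Vartanov, *Elliptic hypergeometry of supersymmetric dualities*, Comm. Math. Phys. 304 (2011), arXiv:0910.5944.
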